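\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\bE{{\mathbb E}}
\newcommand\bR{{\mathbb R}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Normal approximation by one telescoping sum]{Normal approximation for time-dependent dynamical systems by one telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

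\begin{abstract}
We give a short, self-contained proof of the three normal approximation theorems of Lepp\"anen and Stenlund for Birkhoff sums of time-dependent dynamical systems. All three follow from one inequality, obtained by moving the base point of a Taylor expansion from the Birkhoff sum to the origin. The proof needs no seven-term decomposition, no regularity theory for the multivariate Stein equation, and no extension of the correlation conditions to log-Lipschitz functions. It also improves the multivariate Wasserstein bound: a logarithmic weight on the rate of mixing disappears, and the constant becomes polynomial instead of exponential in the dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the error in the central limit theorem for a sequence $T_1,T_2,\ldots$ of measurable maps of a probability space $(X,\mathcal B,\mu)$, none of which need preserve $\mu$. Bounded observables $g^i:X\to\bR^d$ give rise to the random vectors $f^i=g^i\circ T_i\circ\cdots\circ T_1$. For an invertible matrix $b$, the task is to compare the law of
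\[
W=b^{-1}\sum_{i=0}^{N-1}\bigl(f^i-\mu(f^i)\bigr)
\]
with the normal law $\cN(0,\Sigma)$ of the same covariance. In Stein's method \cite{Stein} this is done by estimating $\mu[\cL A(W)]$ for suitable $A:\bR^d\to\bR$, where
\begin{equation}\label{eq:L}
\cL A(w)=w^T\nabla A(w)-\tr \Sigma D^2A(w).
\end{equation}

Continuing the work of \cite{HLS}, Lepp\"anen and Stenlund \cite{LS} proved three such comparisons under conditions suited to polynomially mixing systems. When the mixing is fast enough and $b^{-1}=O(N^{-1/2})$, their bounds have order $N^{-1/2}$ for smooth test functions, $N^{-1/2}$ in the Wasserstein distance for $d=1$, and $N^{-1/2}\log N$ in the Wasserstein distance for general $d$. Following Sunklodas \cite{Sunklodas}, they use three telescoping expansions to split $\mu[\cL A(W)]$ into seven sums. These are estimated anew for each theorem, with a different regularity result for the Stein equation each time. For the third theorem that result is due to Gallou\"et--Mijoule--Swan \cite{GMS}. It gives only a log-Lipschitz Hessian, so the correlation conditions must first be extended to a class of log-Lipschitz functions by a quantitative mollification. The approach has since been carried over to convex sets \cite{Lep}, Brownian approximation \cite{LNN1} and the Wasserstein-$2$ distance \cite{HL}, and applied to open systems \cite{LNN2}. We are not aware of a later simplification of the original proof.

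The proof given here rests on two observations. The first is that the expression to be estimated can be written in terms of a Taylor polynomial with a movable base point, in such a way that it vanishes when the base point is the origin. Moving the base point there gives a single telescoping sum, to whose terms the hypotheses apply directly. The second is that one never needs a Hessian which is less than Lipschitz, if the estimate is applied along a Gaussian interpolation before integrating. The correlation conditions are therefore used only once, in Proposition~\ref{prop:key}, and each theorem follows from it in a paragraph.

Several ingredients are borrowed. The punctured sums, and the case distinction at $k=2m$, are those of \cite{Sunklodas,LS} and are built into the hypotheses; successive puncturing goes back to \cite{Stein,Tikhomirov}. The individual correlations that we estimate are accordingly the same as in \cite{LS}. The interpolation is that of Slepian \cite{Slepian}, and it underlies the solution of the Stein equation by Barbour \cite{Barbour} and G\"otze \cite{Gotze}. For its direct use see R\"ollin \cite{Rollin}, and for its truncation see Rai\v c \cite{Raic}. In dimension one we reprove a classical bound of Stein \cite{CGS}, with a cruder constant, by the known device of differentiating the Stein equation (see \cite{DGV}). No result from these works is assumed in the proofs.

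\subsection*{Notation}
The Euclidean and spectral norms are $\|\cdot\|$ and $\|\cdot\|_s$, and $B_d(0,r)$ is the open ball of radius $r$ about $0\in\bR^d$. For real-valued $h$, the largest supremum norm of a partial derivative of order $p$ is $\|D^ph\|_\infty$, and $\Phi_\Sigma(h)$ is the integral of $h$ against $\cN(0,\Sigma)$. For matrix-valued $G$, both $\|G\|_\infty$ and the Lipschitz constant $\Lip(G)$ refer to the spectral norm, and $\|G\|_{\Lip}=\|G\|_\infty+\Lip(G)$. A bar denotes centering, $\bar\xi=\xi-\mu(\xi)$, and $b^{-T}=(b^{-1})^T$. The Wasserstein distance $d_{\mathscr W}$ is the supremum, over $1$-Lipschitz functions, of the difference of expectations.

\subsection*{Structure of the paper}
Section~\ref{sec:main} states the theorems and compares them with those of \cite{LS}. Section~\ref{sec:proof} contains the complete proofs. Appendix~\ref{sec:examples}, which the proofs do not use, explains why the statements printed in \cite{LS} need three small corrections.

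\section{Main results}\label{sec:main}

Fix $N\ge1$ and $M\ge1$ such that $\|g^i(x)\|\le M$ for all $x\in X$ and $0\le i<N$. With $i$ always running over $\{0,\ldots,N-1\}$, put
\[
S=\sum_i\bar f^i,\qquad S^{n,k}=\sum_{|i-n|>k}\bar f^i,\qquad \bar f^{n,k}=\sum_{|i-n|=k}\bar f^i .
\]
Thus $W=b^{-1}S$ and $\Sigma=\mu(WW^T)$. Fix also constants $C_1,C_2,C_3>0$ and a function $\rho:\{0,1,\ldots\}\to[0,\infty)$. We assume throughout that
\begin{equation}\label{eq:H1}
|\mu(\bar f^n_\alpha\bar f^m_\beta)|\le C_1\rho(|n-m|)\qquad(0\le n,m<N,\ 1\le\alpha,\beta\le d).\tag{H1}
\end{equation}

\begin{defn}
A bounded Lipschitz function $G:\bR^d\times B_d(0,4M+1)\to\bR^{d\times d}$ is \emph{admissible} if, for all $0\le n,m,k<N$,
\begin{align}
\bigl|\mu\bigl[(\bar f^n)^T\,G(S^{n,k},\bar f^{n,k})\,\bar f^{n,m}\bigr]\bigr|
&\le C_2\|G\|_{\Lip}\,\rho(m) &&\text{when } k\ge m,\label{eq:H2}\tag{H2}\\
\bigl|\mu\bigl[(\bar f^n)^T\,\overline{G(S^{n,k},\bar f^{n,k})}\,\bar f^{n,m}\bigr]\bigr|
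&\le C_3\|G\|_{\Lip}\,\rho(k-m) &&\text{when } k\ge 2m.\label{eq:H3}\tag{H3}
\end{align}
\end{defn}

All three bounds are expressed through
\[
R=\sum_{m=1}^{N-1}m\rho(m)\qquad\text{and}\qquad K=4M^3+24M(d^2C_1+C_2+C_3)R .
\]

\subsection{General normalization}
In the first theorem $b$ is any invertible matrix, and admissibility is required only of functions built from the given test function.

\begin{thm}\label{thm:general}
Let $h:\bR^d\to\bR$ be three times differentiable, with bounded derivatives of orders $1$, $2$ and $3$. Suppose that
\begin{equation}\label{eq:Gh}
G_h^{(s,t,z)}(x,y)=b^{-T}\bigl[D^2h(sb^{-1}(x+ty)+z)-D^2h(sb^{-1}x+z)\bigr]b^{-1}
\end{equation}
is admissible for every $(s,t,z)\in[0,1]^2\times\bR^d$. Then
\[
|\mu[h(W)]-\Phi_\Sigma(h)|\le\tfrac13d^{3/2}K\,\|D^3h\|_\infty\,N\|b^{-1}\|_s^3 .
\]
\end{thm}

\subsection{Self-normalization}
For the next two theorems, suppose that the least eigenvalue $\lambda_{\min}$ of $\Cov_\mu(S)$ is positive and take $b=\Cov_\mu(S)^{1/2}$. Then $\Sigma=I$ and $\|b^{-1}\|_s=\lambda_{\min}^{-1/2}$. Let $Z\sim\cN(0,I)$.

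\begin{thm}\label{thm:1d}
Let $d=1$. If every bounded $C^1$ function $G$ with bounded gradient is admissible, then
\[
d_{\mathscr W}(W,Z)\le 4KNb^{-3}.
\]
\end{thm}

\begin{thm}\label{thm:self}
Let $d\ge1$. If every bounded $C^1$ function $G$ with bounded gradient is admissible, then
\[
d_{\mathscr W}(W,Z)\le KN(1+4\log N)\lambda_{\min}^{-3/2}.
\]
\end{thm}

\begin{remark}
As in \cite{LS}, the maps $T_i$ play no role in the proofs, and the $f^i$ may be arbitrary random vectors bounded by $M$.
\end{remark}

\subsection{Comparison with the theorems of Lepp\"anen and Stenlund}\label{sec:compare}
Theorems \ref{thm:general}, \ref{thm:1d} and \ref{thm:self} correspond to Theorems 2.1, 2.3 and 2.6 in the arXiv version of \cite{LS}. Conditions (A1)--(A3), (B1)--(B3) and (C1)--(C3) there imply the respective hypotheses above. Indeed, they are \eqref{eq:H1}--\eqref{eq:H3}, in the multivariate cases with $\Lip(G)$ replaced by $\max_j\|\partial_jG\|_\infty\le\Lip(G)$. We do not need $\rho$ to be monotone or to tend to zero, nor $\Sigma$ to be invertible in Theorem~\ref{thm:general}.

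The statements in \cite{LS} have to be read with three conventions, which the proofs there use tacitly:
\begin{itemize}
\item[(i)] the sum over $m$ in each bound is at least $1$, or else is replaced by $1$;
\item[(ii)] $M\ge1$;
\item[(iii)] the left factor in \eqref{eq:Gh} is $b^{-T}$. It is printed as $b^{-1}$, which is the same for symmetric~$b$.
\end{itemize}
Appendix~\ref{sec:examples} shows that \cite[Theorem 2.1]{LS} is false if any one of these is dropped. With them, we recover the original bounds including their constants. Writing $C=C_1+C_2+C_3$, we have
\[
\tfrac13d^{3/2}K\le10M^3d^4(C+4)\max\{1,R\},\qquad 4K\le96M^3d^2(C+1)\max\{1,R\}.
\]
The first inequality gives \cite[Theorem 2.1]{LS}, and the second, with $d=1$, gives \cite[Theorem 2.3]{LS}. The bound in \cite[Theorem 2.6]{LS} is $C_*N(1+\log N)\lambda_{\min}^{-3/2}R'$, where
\[
C_*\ge2019\,d^24^dM^4(C+1),\qquad R'=\sum_{m=1}^{N-1}\bigl(1+\log(1/\rho(m))\bigr)m\rho(m).
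\]
Here $\rho$ is to be scaled so that $\rho\le1$, since otherwise $R'$ can be negative. Then $R'\ge R$, and the second inequality gives this theorem too. Theorem~\ref{thm:self} thus removes both the weight $\log(1/\rho(m))$ and the factor $4^d$.

\section{Proofs for main results}\label{sec:proof}

We write $\ve=KN\|b^{-1}\|_s^3$ and recall the operator $\cL$ from \eqref{eq:L}.

\subsection{Gaussian interpolation}
Let $\bE$ denote expectation over $Z\sim\cN(0,\Sigma)$. For $0\le s\le1$ put
\[
h_s(w)=\bE\,h(sw+\sigma Z),\qquad \sigma=\sigma(s)=\sqrt{1-s^2},
\]
so that $h_0=\Phi_\Sigma(h)$ and $h_1=h$.

\begin{lem}\label{lem:path}
If $h\in C^2(\bR^d)$ has bounded first and second derivatives, then
\[
h_r(w)-\Phi_\Sigma(h)=\int_0^r\cL h_s(w)\,\frac{ds}{s}\qquad(0\le r\le1).
\]
\end{lem}

\begin{proof}
For $0<s<1$, the chain rule and Gaussian integration by parts give
\begin{align*}
\partial_sh_s(w)&=\bE\bigl[(w-s\sigma^{-1}Z)^T\nabla h(sw+\sigma Z)\bigr]\\
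&=\bE\bigl[w^T\nabla h(sw+\sigma Z)-s\tr\Sigma D^2h(sw+\sigma Z)\bigr]=s^{-1}\cL h_s(w).
\end{align*}
Integrate over $(0,r)$.
\end{proof}

The second line also shows that the integrand is bounded for bounded $w$. We may therefore put $w=W$ and take $\mu$ inside the integral.

\subsection{Moving the base point}

\begin{prop}\label{prop:key}
Let $A\in C^2(\bR^d)$ have a Lipschitz Hessian. Put $u(x)=A(b^{-1}x)$ and $H=D^2u$, and suppose that
\[
G_t(x,y)=H(x+ty)-H(x)
\]
is admissible for every $t\in[0,1]$. Then
\[
|\mu[\cL A(W)]|\le\ve\Lip(D^2A).
\]
\end{prop}

\begin{proof}
For a bounded random vector $V$, the base point, define
\[
Q(V)=\nabla u(V)+H(V)(S-V)-\mu[H(V)]\,S .
\]
Then $Q(0)=\nabla u(0)$ is constant. On the other hand, $H(S)=b^{-T}D^2A(W)b^{-1}$ and $\Sigma=\mu(WW^T)$, so that
\[
\mu[\cL A(W)]=\mu\bigl[S^T\nabla u(S)-S^T\mu[H(S)]\,S\bigr]=\sum_{n=0}^{N-1}\mu[(\bar f^n)^TQ(S)].
\]
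As $L:=\Lip(H)\le\|b^{-1}\|_s^3\Lip(D^2A)$, it suffices to bound each summand by $KL$.

Fix $n$, and move the base point along $S=S^{n,-1},S^{n,0},\ldots,S^{n,N-1}=0$. To compute the $k$th step, write $V=S^{n,k}$ and $y=\bar f^{n,k}$, so that $V+y=S^{n,k-1}$. Put $\delta_k(t)=G_t(V,y)$ and $\delta_k=\delta_k(1)$. Then
\begin{align*}
Q(V+y)-Q(V)
&=\bigl[\nabla u(V+y)-\nabla u(V)-H(V)y\bigr]+\delta_k\,(S-V-y)-\mu(\delta_k)S\\
&=\Bigl(\int_0^1\delta_k(t)\,dt\Bigr)\bar f^{n,k}+\delta_k\sum_{m=0}^{k-1}\bar f^{n,m}-\mu(\delta_k)\sum_{m=0}^{N-1}\bar f^{n,m}.
\end{align*}
Since $\mu[(\bar f^n)^TQ(0)]=0$, summing over $k$ gives $\mu[(\bar f^n)^TQ(S)]=\sum_{k,m=0}^{N-1}e_{km}$, where
\[
e_{km}=\mu\bigl[(\bar f^n)^T\bigl(\Delta_{km}-\mu(\delta_k)\bigr)\bar f^{n,m}\bigr],
\qquad
\Delta_{km}=\begin{cases}\delta_k,&k>m,\\ \int_0^1\delta_k(t)\,dt,&k=m,\\ 0,&k<m.\end{cases}
\]
To bound these terms, note that
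\[
\|\delta_k(t)\|_s\le L\|\bar f^{n,k}\|\le4ML,\qquad \|G_t\|_{\Lip}\le(4M+1)L+3L\le8ML .
\]

\emph{Case $k>2m$.} Here $\Delta_{km}-\mu(\delta_k)=\overline{\delta_k}$, so \eqref{eq:H3} gives $|e_{km}|\le8MLC_3\rho(k-m)$. A value $j=k-m$ arises from at most $j$ pairs, because $0\le m<j$. These terms contribute at most $8MLC_3R$.

\emph{Case $k\le2m$ and $m\ge1$.} By \eqref{eq:H2}, the part of $e_{km}$ containing $\Delta_{km}$ has modulus at most $8MLC_2\rho(m)$. The constant matrix $\mu(\delta_k)$ has $d^2$ entries bounded by $4ML$, and $\bar f^{n,m}$ has at most two summands. So by \eqref{eq:H1} the other part has modulus at most $8MLd^2C_1\rho(m)$. For each $m$ there are at most $2m+1\le3m$ values of $k$. These terms contribute at most $24ML(d^2C_1+C_2)R$.

Only $e_{00}$ remains. As $\bar f^{n,0}=\bar f^n$, we have $\|\delta_0(t)\|_s\le2ML$, whence $|e_{00}|\le4ML\,\mu(\|\bar f^n\|^2)\le4M^3L$. The three contributions add up to at most $KL$.
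\end{proof}

\subsection{Proof for Theorem \ref{thm:general}}
Apply Proposition~\ref{prop:key} to $A(w)=h(sw+z)$, for which $G_t=s^2G_h^{(s,t,z)}$ is admissible. Each entry of $D^2h$ has Lipschitz constant at most $\sqrt d\,\|D^3h\|_\infty$, so $\Lip(D^2A)\le s^3d^{3/2}\|D^3h\|_\infty$. Averaging over $z=\sigma Z$ gives
\[
|\mu[\cL h_s(W)]|\le\ve s^3d^{3/2}\|D^3h\|_\infty .
\]
The theorem follows from Lemma~\ref{lem:path} with $r=1$, since $\int_0^1s^2\,ds=\frac13$. \qed

\subsection{Proof for Theorem \ref{thm:1d}}\label{sec:1d}
Here and in the next proof, let $h$ be $1$-Lipschitz. We may assume that $h$ is smooth with bounded derivatives of all positive orders, because its convolutions with narrow Gaussian densities have these properties and converge to it uniformly. By hypothesis, Proposition~\ref{prop:key} applies to every smooth $A$ with bounded third derivatives.

Let $A$ be a primitive of $F(w)=\int_0^1\bE\,h'(sw+\sigma Z)\,ds$. Then $|F|\le1$, all derivatives of $F$ are bounded, and Lemma~\ref{lem:path} reads
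\[
h(w)-\Phi_1(h)=wF(w)-F'(w)=\cL A(w).
\]
Differentiating, we get $|F''-wF'|=|F-h'|\le2$, that is, $|(e^{-w^2/2}F')'|\le2e^{-w^2/2}$. Integrate this from $w$ to $+\infty$ if $w\ge0$, and from $-\infty$ to $w$ otherwise, to obtain
\[
|wF'(w)|\le2e^{w^2/2}\int_{|w|}^\infty xe^{-x^2/2}\,dx=2 .
\]
Hence $|A'''|=|F''|\le4$, and Proposition~\ref{prop:key} gives $|\mu[h(W)]-\Phi_1(h)|\le4\ve$. \qed

\subsection{Proof for Theorem \ref{thm:self}}
Let $h$ be as in Section~\ref{sec:1d}. For a unit vector $v$, differentiating the Gaussian density twice gives
\[
v^TD^2h_s(w)v=\frac{s^2}{1-s^2}\,\bE\bigl[h(sw+\sigma Z)\bigl((v^TZ)^2-1\bigr)\bigr]\qquad(s<1).
\]
Since $\bE|(v^TZ)^2-1|\le2$ and Hessians are symmetric, $\Lip(D^2h_s)\le2s^3/(1-s^2)$. Define $r\in[0,1)$ by $1-r^2=N^{-4}$. Lemma~\ref{lem:path} and Proposition~\ref{prop:key} with $A=h_s$ yield
\[
|\mu[h_r(W)]-\Phi_I(h)|\le\ve\int_0^r\frac{2s}{1-s^2}\,ds=4\ve\log N .
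\]
The rest of the path is handled by the Lipschitz property. As $\mu(\|W\|^2)=\bE\|Z\|^2=d$,
\[
|\mu[h(W)-h_r(W)]|\le(1-r)\,\mu(\|W\|)+\sqrt{1-r^2}\;\bE\|Z\|\le2\sqrt d\,N^{-2}.
\]
This is at most $\ve$, because $d\lambda_{\min}\le\mu(\|S\|^2)\le M^2N^2$ implies $\ve\ge4M^3N\lambda_{\min}^{-3/2}\ge4d^{3/2}N^{-2}$. Adding the two estimates gives $d_{\mathscr W}(W,Z)\le(1+4\log N)\ve$. \qed

\appendix

\section{Necessity of the conventions in Section \ref{sec:compare}}\label{sec:examples}

Each example below violates just one of (i)--(iii) and contradicts the bound
\[
|\mu[h(W)]-\Phi_\Sigma(h)|\le10M^3d^4(C_1+C_2+C_3+4)\|D^3h\|_\infty N\|b^{-1}\|_s^3R
\]
of \cite[Theorem 2.1]{LS}. We take all $T_i$ to be the identity and $C_1=C_2=C_3=1$. The correlation conditions will hold even with $\|G\|_\infty$ in place of $\|G\|_{\Lip}$.

\smallskip
(i) Let $d=1$, let the $f^i$ be independent fair signs, and let $b=\sqrt N$ and $\rho(0)=2$. The left sides of \eqref{eq:H1}--\eqref{eq:H3} vanish whenever the argument of $\rho$ is positive. So $R$ can be made arbitrarily small for fixed $N$, although $W$ is not normal.

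\smallskip
(ii) Let $d=1$, $M=2^{-N/2}$ and $b=MN$, and let $f^i=M\xi$ for a single fair sign $\xi$. The conditions hold with $\rho(m)=2^{1-m}$, because $\rho(m)\ge4M^2$ for $m<N$, and $1\le R\le4$ for $N\ge2$. For $h=\cos$ the bound is at most $280N^{-2}$. But $W=\xi$, so the error is $e^{-1/2}-\cos1>0$ for every $N$.

\smallskip
(iii) Let $d=2$, $M=1$ and $f^i=\zeta\eta_i$, where $\zeta$ is uniform on $\{0,1\}$, the $\eta_i$ are uniform on the unit circle, and all are independent. Let $b$ be $\sqrt N$ times the rotation by $\pi/4$. Then $b^{-2}$ is antisymmetric, so $G_h$ has trace zero if its left factor is $b^{-1}$. Integrating first over $\eta_n$, we see that the left sides of \eqref{eq:H2} and \eqref{eq:H3} vanish unless $m=k=0$. For $m\ge1$ this is because $\eta_n$ is centered, and for $m=0<k$ because the trace is zero. The conditions thus hold with $\rho(m)=2^{1-m}$, and the bound is $O(N^{-1/2})$. However, $\Sigma=\frac14I$, and for $h(w)=\cos w_1$ the classical central limit theorem gives
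\[
\mu[h(W)]\to\tfrac12(1+e^{-1/4})\ne e^{-1/8}=\Phi_\Sigma(h).
\]

\end{document}
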